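# A short proof of the convergence rate of the transformed Euler scheme for transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Étoré and Martinez introduced an Euler scheme for $\partial_tu=\operatorname{div}(a\nabla u)$ when the matrix $a$ jumps across a hypersurface, and proved that its weak error is $O(\sqrt h)$. We give a short, self-contained proof under weaker hypotheses. The error of one step is at most a constant times $\sqrt h\,(PV-V+Kh)$, where $P$ is the transition operator and $V$ is the truncated distance to the interface. This bound telescopes. No stochastic calculus is used, and the time spent near the interface is never estimated. The regularity of the solution is also proved in full.

## 1. The result

### Setting

Let $\Gamma\subset\mathbb R^d$ be a compact hypersurface whose complement $\Omega$ is the disjoint union of open sets $D_+$ and $D_-$ lying on opposite sides of $\Gamma$. Let $\nu$ be the unit normal pointing into $D_+$. Let $a$ be a symmetric matrix field with $a\ge\lambda I$, $\lambda>0$, and let $a_\pm$ be its restrictions to $D_\pm$. We assume
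$$
\Gamma\text{ is of class }C^m,\qquad a_\pm\in C_b^{m-1}(\overline D_\pm),\qquad m=\lfloor d/2\rfloor+4. \tag{H}
$$
The conormal vectors on $\Gamma$ are $\gamma_\pm=\pm a_\pm\nu$. The transmission problem asks that $\partial_tu=\operatorname{div}(a\nabla u)$ in $\Omega$, that $u(0)=u_0$, and that each $v=u(t)$ satisfy
$$
v_+=v_-,\qquad \gamma_+\cdot\nabla v_++\gamma_-\cdot\nabla v_-=0\qquad\text{on }\Gamma. \tag{1}
$$

Let $Av=\operatorname{div}(a\nabla v)$, with domain $\{v\in H^1(\mathbb R^d):\operatorname{div}(a\nabla v)\in L^2(\mathbb R^d)\}$. Then $-A$ is the nonnegative self-adjoint operator of the closed form $\int a\nabla v\cdot\nabla v$ on $H^1(\mathbb R^d)$. Put
$$
B=(1-A)^{1/2},\qquad \|v\|_j=\|B^jv\|_{L^2}.
$$
Thus $\mathcal D(B)=H^1(\mathbb R^d)$, with equivalent norms, and $\mathcal D(B^{2k})=\mathcal D(A^k)$. As in [4], the solution of the transmission problem is $u(t)=e^{tA}u_0$.

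### The scheme

On each side of $\Gamma$, let $b_j=\sum_i\partial_ia_{ij}$, and let $\sigma$ be a Borel matrix field with $\sigma\sigma^\top=2a$. From $x\in D_\pm$, the scheme with time step $h$ computes the Euler point
$$
Y=x+\sqrt h\,\sigma(x)\xi+h\,b(x),
$$
where $\xi$ is a fresh standard Gaussian vector. It then moves to $\Phi_\pm(Y)$, where
$$
\begin{aligned}
\Phi_\pm(z)&=z &&\text{for } z\in\overline D_\pm,\\
\Phi_\pm\big(y-s\gamma_\pm(y)\big)&=y+s\gamma_\mp(y) &&\text{for } y\in\Gamma,\ 0<s<\delta .
\end{aligned} \tag{2}
$$
Here $\delta>0$ is small and fixed. The rule makes sense because $\gamma_\pm$ is transversal to $\Gamma$: by the inverse function theorem and compactness, $(y,s)\mapsto y-s\gamma_\pm(y)$ maps $\Gamma\times(-\delta,\delta)$ bijectively onto a neighbourhood $U_\pm$ of $\Gamma$. Where (2) does not prescribe them, the Borel maps $\Phi_\pm$ are arbitrary.

A point of $\Gamma$ may be assigned to either side, with that side's coefficients. The remark in Section 4 covers other conventions. The resulting Markov chain $(X_k)$ is the scheme of [4, §4.2].

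**Theorem.** *Assume* (H) *and let $u_0\in\mathcal D(B^m)$. Then $u(t)=e^{tA}u_0$ is a classical solution of the transmission problem. For all $T>0$ and $n\ge1$, with $h=T/n$,*
$$
\sup_{x\in\mathbb R^d}\big|u(T,x)-\mathbb E^x u_0(X_n)\big|\le C\,(1+T)\,\|u_0\|_m\,\sqrt h .
$$

Throughout, $C$ denotes a constant depending only on the fixed data $a$, $\Gamma$ and $\delta$.

### Earlier work

Martinez and Talay [9] treated dimension one. The multidimensional theorem is due to Étoré and Martinez [4, Theorem 5.1]. They also work with a bounded interface, and obtain the rate $\sqrt h$, uniformly in $x$ and for large $n$, when
$$
\Gamma\in C^{2m'},\qquad a_\pm\in C_b^{2m'-1},\qquad u_0\in\mathcal D(A^{m'+2}),\qquad m'=\lceil d/4\rceil+3 .
$$
Since $2m'\ge m+2$, the theorem above contains theirs. (Their statement lists only $d,\lambda,\sup|a|,u_0,T$ as parameters of the constant. Their constant also depends on $a$ and $\Gamma$, through their Corollary 3.16 and Proposition 4.1.)

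We know of no other proof. The one in [4] has three parts.

1. Four space derivatives and two time derivatives of $u$ are bounded. This uses the Hille–Yosida theorem, conormal traces in $H^{-1/2}(\Gamma)$, Green identities, and quoted interior and interface regularity theorems.
2. Each step is split into four events and expanded to fourth order, with a second expansion on the crossing events. Crossing probabilities are controlled by an exponential tail bound.
3. The boundary-layer estimate $h\sum_k\mathbb E\exp(-c\operatorname{dist}(X_k,\Gamma)^2/h)=O(\sqrt h)$ is proved in the manner of [2]. This uses comparisons of oblique distances, the Itô and Tanaka formulas, and the occupation times formula.

### What is new

Proposition 1 replaces parts 2 and 3 by one pointwise inequality. Crossing $\Gamma$ costs the square of the overshoot, whereas the distance to $\Gamma$ gains at least the overshoot on average. For a Gaussian step, the mean cost is at most $C\sqrt h$ times the mean gain. The gains telescope.

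Part 1 is replaced by the spectral theorem and Lemma 2. That lemma is classical in substance (compare [10, Theorem 4.20]), but we prove it, so no elliptic or parabolic regularity theorem is quoted.

The proof also gives linear dependence on $T$ and needs less smoothness. For $d=2,3$ it asks for $\Gamma\in C^5$, $a_\pm\in C_b^4$ and $u_0\in\mathcal D((1-A)^{5/2})$, in place of $C^8$, $C_b^7$ and $\mathcal D(A^6)$.

Several ingredients are borrowed. The first-order cancellation in Step 2 below is that of [4, §5.5.2]. Extending the solution across the boundary, and controlling boundary steps by an auxiliary function, are used for reflected walks with bounded increments in [8, 11]. Linearising the distance over one Euler step appears in [6]. Inequality (6) is a form of the classical discrete Tanaka formula; see [13, Appendix B] for a one-dimensional Euler version. Lemma 2 uses Nirenberg's difference quotients [12] along vector fields tangent to the interface (compare [3]).

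### Standard facts

Besides the spectral theorem, we use the following.

- Smooth functions are dense in $H^1(\Omega)$. For $j\le m$ there are bounded extension operators $H^j(D_\pm)\to H^j(\mathbb R^d)$. The space $H^j(\mathbb R^d)$ embeds in $C_b^l(\mathbb R^d)$ when $j>l+d/2$. See [1, Chapters 3–5].
- The signed distance to a compact $C^m$ boundary, $m\ge2$, is $C^m$ near that boundary [5, Lemma 14.16].

Compose the signed distance with a smooth odd nondecreasing function that is the identity near $0$ and constant on each side of a small interval. This gives $\rho\in C_b^m(\mathbb R^d)$ with
$$
\pm\rho>0\ \text{ on }D_\pm,\qquad \nabla\rho=\nu\ \text{ on }\Gamma .
$$
Put $V=|\rho|$. This function is bounded, and it is bounded away from zero outside any neighbourhood of $\Gamma$.

## 2. The error of one step

Write $Pf(x)=\mathbb E^xf(X_1)$, $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. On each side of $\Gamma$ let
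$$
Lv=\operatorname{div}(a\nabla v)=\operatorname{tr}(a\nabla^2v)+b\cdot\nabla v .
$$

**Proposition 1.** *There are constants $K$ and $C$ such that the following holds for $0<h\le1$. The function $g=PV-V+Kh$ satisfies $g\ge h$. If $v=v_\pm$ on $\overline D_\pm$, where $v_\pm\in C_b^3(\mathbb R^d)$ satisfy* (1)*, then*
$$
|Pv-v-hLv|\le C\max_\pm\|v_\pm\|_{C_b^3}\,\sqrt h\;g\qquad\text{on }\mathbb R^d .
$$

*Proof.* Normalise so that $\|v_\pm\|_{C_b^3}\le1$. By symmetry, consider a point $x$ on the $+$ side, so that $\rho(x)\ge0$.

**Step 1: the Euler step.** We have
$$
\mathbb E(Y-x)=hb(x),\qquad \mathbb E(Y-x)(Y-x)^\top=2ha(x)+O(h^2),\qquad \mathbb E|Y-x|^4\le Ch^2 .
$$
Taylor's formula for $v_+$, which is $C^3$ on all of $\mathbb R^d$, gives
$$
|\mathbb Ev_+(Y)-v(x)-hLv(x)|\le Ch^{3/2}. \tag{3}
$$

**Step 2: the correction costs the square of the overshoot.** We claim that
$$
|v(\Phi_+(z))-v_+(z)|\le C\,\big(\rho(z)^-\big)^2\qquad\text{for all }z\in\mathbb R^d. \tag{4}
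$$
For $y\in\Gamma$ we have $\rho(y+s\gamma_\pm)=\pm s\,\nu\cdot a_\pm\nu+O(s^2)$. Decreasing $\delta$ preserves (2), so we may assume that $\pm\rho(y+s\gamma_\pm)/s\ge\lambda/2$ for $0<|s|<\delta$.

On $\overline D_+$ the left side of (4) vanishes. On $D_-\setminus U_+$ it is at most $2$, while $\rho^-$ is bounded away from zero. In the remaining case $z=y-s\gamma_+(y)$, with $0<s\le2\rho(z)^-/\lambda$, and $\Phi_+(z)=y+s\gamma_-(y)$ lies in $D_-$. By (1),
$$
v_-(y+s\gamma_-)-v_+(y-s\gamma_+)=s\,(\gamma_-\cdot\nabla v_-+\gamma_+\cdot\nabla v_+)(y)+O(s^2)=O(s^2).
$$
This proves (4).

**Step 3: $V$ gains the overshoot.** By Taylor's formula,
$$
\rho(Y)=\rho(x)-N+R,\qquad N=-\sqrt h\,\nabla\rho(x)\cdot\sigma(x)\xi,\qquad \mathbb ER^2\le C_0^2h^2,
$$
with $C_0$ independent of $x$ and $h$. The variable $N$ is a centred Gaussian with variance $\tau^2\le Ch$. Let $\omega=(N-\rho(x))^+$ be the linearised overshoot. Since $\rho(Y)^-\le\omega+|R|$, (3) and (4) give
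$$
|Pv(x)-v(x)-hLv(x)|\le C\big(h^{3/2}+\mathbb E\omega^2\big). \tag{5}
$$
Next, $V\ge0$ and $\Phi_+$ is the identity on $\overline D_+$. Therefore
$$
V(\Phi_+(Y))\ge\rho(Y)^+\ge(\rho(x)-N)^+-|R|=V(x)-N+\omega-|R| .
$$
Take expectations and set $K=C_0+1$. This gives
$$
g(x)\ge h+\mathbb E\omega. \tag{6}
$$

**Step 4: cost against gain.** Since $\rho(x)\ge0$, we have $\omega^3\le N\omega^2$. Gaussian integration by parts gives $\mathbb E[N\omega^2]=2\tau^2\,\mathbb E\omega$. By the Cauchy–Schwarz inequality,
$$
\mathbb E\omega^2\le\big(\mathbb E\omega\;\mathbb E\omega^3\big)^{1/2}\le\sqrt2\,\tau\,\mathbb E\omega\le C\sqrt h\,\mathbb E\omega .
$$
Insert this in (5) and use (6). ∎

## 3. Regularity

Recall that $\Omega=\mathbb R^d\setminus\Gamma$, so elements of $H^j(\Omega)$ may jump across $\Gamma$.

**Lemma 2.** *Let $1\le j\le m-1$. Suppose that $v\in H^1(\mathbb R^d)$ solves $\operatorname{div}(a\nabla v+F)=f$ in the sense of distributions on $\mathbb R^d$, where $F\in H^j(\Omega)^d$ and $f\in H^{j-1}(\Omega)$. Then $v\in H^{j+1}(\Omega)$, and*
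$$
\|v\|_{H^{j+1}(\Omega)}\le C\big(\|v\|_{H^1}+\|F\|_{H^j(\Omega)}+\|f\|_{H^{j-1}(\Omega)}\big).
$$

*Proof.* Normalise the sum in parentheses to be at most $1$. Each Sobolev membership obtained below then comes with a norm bound $C$. We use induction on $j$. We already know that $v\in H^j(\Omega)$, by assumption if $j=1$ and by the case $j-1$ otherwise.

**Tangential derivatives.** Let $p=\nabla\rho$, and let $Z$ be a column of $I-pp^\top$. We show that $w=Z\cdot\nabla v$ belongs to $H^j(\Omega)$.

The field $Z\in C_b^{m-1}$ is tangent to $\Gamma$, so its flow $\phi_t$ preserves $\Gamma$, $D_+$ and $D_-$. Hence, for $q\in H^1(\Omega)$,
$$
\frac{q\circ\phi_t-q}{t}=\int_0^1(Z\cdot\nabla q)\circ\phi_{st}\,ds\ \longrightarrow\ Z\cdot\nabla q\quad\text{in }L^2\text{ as }t\to0. \tag{7}
$$
The identity is clear for smooth $q$ and extends by density. For $|t|\le1$ it bounds the $L^2$ norm of the quotient by $C\|\nabla q\|_{L^2(\Omega)}$.

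Denote Jacobian matrices by a prime. Put $M_t=(\phi_t')^{-1}$, $J_t=\det\phi_t'$, and
$$
a_t=J_tM_t(a\circ\phi_t)M_t^\top,\qquad F_t=J_tM_t(F\circ\phi_t).
$$
We have $\phi_t'=I+tZ'+O(t^2)$ uniformly, and trajectories do not cross $\Gamma$. Therefore
$$
\begin{aligned}
(a_t-a)/t&\to\dot a:=(Z\cdot\nabla)a+(\operatorname{div}Z)a-Z'a-aZ'^\top &&\text{uniformly on }\Omega,\\
(F_t-F)/t&\to\dot F:=(Z\cdot\nabla)F+(\operatorname{div}Z)F-Z'F &&\text{in }L^2 .
\end{aligned}
$$

For $\psi\in H^1(\mathbb R^d)$, test the equation with $\psi\circ\phi_{-t}$ and change variables on the left:
$$
\int\big(a_t\nabla(v\circ\phi_t)+F_t\big)\cdot\nabla\psi=-\int f\;\psi\circ\phi_{-t}.
$$
Subtract the case $t=0$ and divide by $t$. With $w_t=(v\circ\phi_t-v)/t$, we get
$$
\int a_t\nabla w_t\cdot\nabla\psi
=-\int\Big(\frac{a_t-a}{t}\nabla v+\frac{F_t-F}{t}\Big)\cdot\nabla\psi-\int f\,\frac{\psi\circ\phi_{-t}-\psi}{t}.
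$$
For small $t$, the right side is at most $C\|\nabla\psi\|_{L^2}$, and $a_t\ge\frac\lambda2I$. Taking $\psi=w_t$ gives $\|\nabla w_t\|_{L^2}\le C$. By (7), $w_t\to w$ in $L^2$. So $w\in H^1(\mathbb R^d)$, and $\nabla w_t\to\nabla w$ weakly. Letting $t\to0$ yields
$$
\operatorname{div}(a\nabla w+G)=0,\qquad G=\dot a\nabla v+\dot F-fZ\in H^{j-1}(\Omega)^d .
$$
If $j=1$, we already have $w\in H^j(\Omega)$. If $j\ge2$, this follows from the case $j-1$ applied to the last equation.

**The normal derivative.** Let $Q=\nabla^2v$ on $\Omega$. Its entries are distributions of order at most one, so they can be multiplied by $C^1$ functions. Write $\equiv$ for equality modulo $H^{j-1}(\Omega)$.

Since $QZ=\nabla w-Z'^\top\nabla v\equiv0$ for every column $Z$, we have $Q\equiv Qpp^\top$. By symmetry, also $Q\equiv pp^\top Q$. With $\theta=p^\top Qp$, it follows that
$$
Q\equiv\theta\,pp^\top,\qquad (1-|p|^2)\,\theta\equiv0 .
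$$
The equation gives $\operatorname{tr}(aQ)=f-\operatorname{div}F-b\cdot\nabla v\equiv0$, so $(p^\top ap)\,\theta\equiv0$. Therefore
$$
\big(p^\top ap+\lambda(1-|p|^2)\big)\,\theta\equiv0 .
$$
The factor in parentheses is at least $\lambda$ and lies in $C_b^{m-1}(\Omega)$. Dividing by it gives $\theta\equiv0$. Hence $Q\equiv0$, that is, $v\in H^{j+1}(\Omega)$. ∎

## 4. Proof of the theorem

**The solution.** For $0\le j\le m$ and $v\in\mathcal D(B^j)$,
$$
\|v\|_{H^j(\Omega)}\le C\|v\|_j .
$$
This is clear for $j=0,1$. It passes from $j-2$ to $j$ by Lemma 2 with $F=0$ and $f=Av$, because $\|Av\|_{j-2}\le\|v\|_j$. Since $m-3>d/2$, Sobolev extension and embedding now give two facts.

**(a)** Each $v\in\mathcal D(B^{m-3})$ is continuous on $\mathbb R^d$, and $\sup|v|\le C\|v\|_{m-3}$. Its boundary values from the two sides agree because $v\in H^1(\mathbb R^d)$.

**(b)** If $v\in\mathcal D(B^m)$, its restrictions to $D_\pm$ extend to functions $v_\pm$ with $\|v_\pm\|_{C_b^3(\mathbb R^d)}\le C\|v\|_m$. By the divergence theorem, the distribution $\operatorname{div}(a\nabla v)$ equals
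$$
Lv\,dx+(\gamma_+\cdot\nabla v_++\gamma_-\cdot\nabla v_-)\,dS_\Gamma .
$$
It belongs to $L^2$, so the surface term vanishes. Thus (1) holds and $Av=Lv$. By (a), $Av$ is continuous, so this equality holds up to $\Gamma$ from both sides.

By the spectral theorem, $u(t)=e^{tA}u_0$ is continuous in $\mathcal D(B^m)$ and continuously differentiable in $\mathcal D(B^{m-2})$ for $t\ge0$, with $u'=Au$ and $\|u(t)\|_m\le\|u_0\|_m$. By (a) and (b), it is a classical solution.

**The error.** Normalise so that $\|u_0\|_m\le1$. By (a), $|u|\le C$, so we may assume $h\le1$. Put $u_k=u(kh)$. Since $0\le e^{-s}-1+s\le s^{3/2}$ for $s\ge0$, the spectral theorem and (a) give
$$
\sup|u_{k+1}-u_k-hAu_k|\le C\,\|(e^{hA}-1-hA)u_k\|_{m-3}\le Ch^{3/2}.
$$
By (b), Proposition 1 applies to $u_k$. As $g\ge h$, we obtain
$$
|Pu_k-u_{k+1}|\le C\sqrt h\,(PV-V+Kh).
$$
The operator $P$ is positive and $P1=1$. Therefore
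$$
\begin{aligned}
|P^nu_0-u_n|&=\Big|\sum_{k=0}^{n-1}P^{\,n-1-k}(Pu_k-u_{k+1})\Big|\\
&\le C\sqrt h\,\sum_{i=0}^{n-1}P^i(PV-V+Kh)\\
&=C\sqrt h\,(P^nV-V+KT).
\end{aligned}
$$
Since $V$ is bounded, the theorem follows. ∎

**Remark (points of $\Gamma$).** The cases defining the scheme in [4] overlap when the current point $x$ lies on $\Gamma$. One could, for example, omit the correction there, or use another bounded elliptic value of $a$. For small $h$, any such rule satisfies
$$
\mathbb E^x\min(1,|X_1-x|)\le C\sqrt h,\qquad \mathbb P^x(X_1\in\Gamma)\le\tfrac12\qquad(x\in\Gamma).
$$
The proof covers these rules if $V$ is replaced by $V-\mathbf 1_\Gamma$ in the definition of $g$.

On $\Gamma$ we then have $g\ge\frac12$, while $|Pv-v-hLv|\le C\sqrt h$ because the normalised $v$ is bounded and Lipschitz. Off $\Gamma$ the Euler point has a density. So, almost surely, the chain can land on $\Gamma$ only after an Euler increment that overshoots the neighbourhood $U_\pm$. By Chebyshev's inequality this has probability at most $Ch$, which is absorbed by increasing $K$. Proposition 1 and the final summation therefore remain valid for small $h$.
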